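\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Cx}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bfy}{\mathbf y}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
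\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cl}{\overline}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sys}{sys}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\title[Weighted translates without extra smoothness]{Equidistribution of weighted translates of nondegenerate curves and manifolds without extra smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the translates of a nondegenerate curve in $\R^n$ by the matrices $\diag(e^{nt},e^{-r_1(t)},\dots,e^{-r_n(t)})$ equidistribute in any finite volume homogeneous space on which $\SL(n+1,\R)$ acts. The curve needs only the $n$ derivatives that nondegeneracy itself requires, whereas the theorem of Shah and Yang needs between $n+1$ and $2n$. In the space of unimodular lattices we prove equidistribution for every manifold that is nondegenerate in the sense of Kleinbock and Margulis, again with no further smoothness. Hence the weighted Dirichlet theorem admits no improvement at almost every point of such a manifold.
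\end{abstract}

\subjclass[2010]{Primary 37A17, 22E46; Secondary 11J13}
\keywords{Homogeneous dynamics, nondegenerate manifolds, equidistribution, Dirichlet's theorem}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Expanding translates of nondegenerate curves and manifolds}
Fix $n\in\N$ and write $G=\SL(n+1,\R)$, with rows and columns numbered from $0$ to $n$. We are given a Lie group $L$, a lattice $\Lambda\subset L$, and a homomorphism $G\to L$ through which $G$ acts on $L/\Lambda$. A parameter $t$ runs through an unbounded set $\cT\subset[0,\infty)$. To each $t$ are attached weights $r_1\geq\dots\geq r_n\geq0$, depending on $t$, whose sum is $nt$. Put
\[
a_t=\diag(e^{nt},e^{-r_1},\dots,e^{-r_n}),\qquad
u(\bfy)=\begin{bmatrix}1&\bfy\\0&I_n\end{bmatrix}\quad(\bfy\in\R^n).
\]
As in \cite{SY22}, we suppose that there is an index $n_0$ such that, as $t\to\infty$, $r_{n_0}\to\infty$ and $r_i\to0$ for $i>n_0$. Let $G_{n_0}$ consist of the elements of $G$ whose last $n-n_0$ rows are those of the identity; thus $G_n=G$. Fix $x\in L/\Lambda$. By Ratner's theorem \cite{Ra2}, $\cl{G_{n_0}x}$ is the support of a homogeneous probability measure $\mu_{\cl{G_{n_0}x}}$. We allow the base point to be perturbed by elements $g_t\to e$ of $L$ with
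\begin{equation}\label{eq:gt}
\cl{G_{n_0}g_tx}\subset g_t\cl{G_{n_0}x}.
\end{equation}

Let $\Omega\subset\R^d$ be open. Following Kleinbock and Margulis \cite{KM}, a map $\phi:\Omega\to\R^n$ is \emph{nondegenerate at $s$} if, for some $\ell$, it is $C^\ell$ near $s$ and its partial derivatives at $s$ of orders $1,\dots,\ell$ span $\R^n$. We call $\phi$ \emph{nondegenerate} if this holds at almost every point. For example, a $C^n$ curve is nondegenerate if $\det(\phi',\dots,\phi^{(n)})\neq0$ almost everywhere. No smaller value of $\ell$ is possible for a curve.

\begin{theorem}\label{thm:general}
Let $\phi:\Omega\to\R^n$ be nondegenerate. If $d>1$, suppose also that $\phi$ is $C^n$. Then for every absolutely continuous probability measure $\nu$ on $\Omega$ and every $f\in C_c(L/\Lambda)$,
\begin{equation}\label{eq:main}
\lim_{t\to\infty}\int f(a_tu(\phi(s))g_tx)\,d\nu(s)=\int f\,d\mu_{\cl{G_{n_0}x}}.
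\end{equation}
\end{theorem}

In the space of lattices the additional hypothesis for $d>1$ can be dropped.

\begin{theorem}\label{thm:lattices}
Let $L=G$, $\Lambda=\SL(n+1,\Z)$ and $g_t=e$. Then \eqref{eq:main} holds for every nondegenerate map $\phi:\Omega\to\R^n$.
\end{theorem}

Shah \cite{Sh09,Sh10} proved \eqref{eq:main} for analytic curves. Shah and Yang \cite[Theorem~1.1]{SY22} proved it for nondegenerate $C^k$ curves when $nt+r_1-kt$ is bounded above. This forces $k\geq n+1$, and $k=2n$ is needed to cover all weights. They also indicate an extension to $C^{2n+1}$ manifolds that are nonplanar in the sense of Pyartli. For equal weights they had treated such manifolds with $n+1$ derivatives in \cite{SY18}. Theorem~\ref{thm:lattices} applies, for instance, to any $C^2$ hypersurface whose second fundamental form is nonzero almost everywhere, in any dimension and for any weights.

\begin{remark}
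One case is left open. We do not know whether \eqref{eq:main} holds in an arbitrary $L/\Lambda$ for a nondegenerate map with $d>1$ that is not $C^n$.
\end{remark}

\subsection{Non-improvability of the weighted Dirichlet theorem}
For $\xi\in\R^n$, $N=(N_1,\dots,N_n)\in\N^n$ and $0<\mu<1$, consider the following two systems in integers, with $(q_1,\dots,q_n)\neq0$ in the first:
\begin{align}
\abs{q_1\xi_1+\dots+q_n\xi_n-p}&\leq\mu(N_1\cdots N_n)\inv, & \abs{q_i}&<N_i\quad(1\leq i\leq n);\label{eq:D1}\\
\abs{q\xi_i-p_i}&\leq\mu N_i\inv\quad(1\leq i\leq n), & 0<\abs q&\leq N_1\cdots N_n.\label{eq:D2}
\end{align}
For $\mu=1$ and $N\neq(1,\dots,1)$ both are solvable by Minkowski's theorem.

\begin{theorem}\label{thm:dirichlet}
Let $\phi:\Omega\to\R^n$ be nondegenerate and let $\cN\subset\N^n$ be infinite. For almost every $s$ and every $\mu<1$, there are infinitely many $N\in\cN$ for which neither \eqref{eq:D1} nor \eqref{eq:D2} is solvable with $\xi=\phi(s)$.
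\end{theorem}

If $\min_iN_i\to\infty$ along $\cN$, the proof gives the same result with $\abs{q_i}\leq N_i$ in \eqref{eq:D1}.

The problem originates with Davenport and Schmidt \cite{DS}. Kleinbock and Weiss \cite{KW} treated nondegenerate maps for sufficiently small $\mu$. The full range $\mu<1$ was reached in \cite{Sh09,Sh10,SY18,SY22} under the stronger hypotheses listed above, and by Shi and Weiss \cite{ShW} for $C^2$ plane curves with equal weights. Theorem~\ref{thm:dirichlet} gives the full range under nondegeneracy alone.

\subsection{Expanding translates of shrinking curves}
Theorem~\ref{thm:general} will be deduced from a statement about very short arcs.

\begin{theorem}\label{thm:shrink}
Let $n\geq2$ and let $\phi:(0,1)\to\R^n$ be nondegenerate. Fix $0<\eps<1/2$ and put $\delta_t=e^{-(1-\eps)(nt+r_1)}$. Let $t_i\in\cT$ satisfy $t_i/\log i\to\infty$. Then for almost every $s$ and every $f\in C_c(L/\Lambda)$,
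\[
\lim_{i\to\infty}\int_0^1f\bigl(a_{t_i}u(\phi(s+\delta_{t_i}\eta))g_{t_i}x\bigr)\,d\eta=\int f\,d\mu_{\cl{G_{n_0}x}}.
\]
\end{theorem}

One cannot take $\eps=0$, since the translated arcs would then have bounded length. The arcs in \cite[Theorem~1.3]{SY22} have the much greater length $e^{-t}$. That theorem holds outside a countable set of points and is not implied by ours.

\subsection{Organization of the paper}
We follow the usual scheme of non-divergence, unipotent invariance, Ratner's theorem and linearization. Its weak point for differentiable maps is that polynomials in $\phi$ need not be $(C,\alpha)$-good. In \cite{SY22} this is handled by replacing $\phi$ with a Taylor polynomial on an interval of length $e^{-t}$, which is what costs the extra derivatives.

For curves we instead join the identity to $a_t$ by a path of diagonal matrices with $n$ stages. In each stage the curve looks, at the appropriate scale, like a horocycle in a principal $\SL(2,\R)$ of some $\SL(k+1,\R)$, with a relative error $o(1)$. Such errors can shrink vectors only subexponentially (Section~\ref{sec:growth}). In Section~\ref{sec:curves} we trace an obstructing vector backwards through the stages, and show that outside an exponentially small set of parameters it was almost invariant from the start. Section~\ref{sec:limits} proves Theorems~\ref{thm:shrink} and~\ref{thm:general}. The moment estimates and the use of covolumes come from the method of Eskin, Margulis and Mozes \cite{EMM}. For analytic curves, Solan and Wieser \cite{SoW} discard an exponentially small set of ``long intervals'' for a similar purpose.

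Section~\ref{sec:lattices} proves Theorems~\ref{thm:lattices} and~\ref{thm:dirichlet} by a different argument. In the space of lattices every proper subgroup that can occur is detected by a vector in an exterior power of $\R^{n+1}$, and there $u(\phi(s))$ is an affine function of $\phi(s)$. A related analysis of intermediate subgroups is made by Shah and Yang \cite{SY24} for analytic degenerate manifolds.

\subsubsection*{Conventions}
Adding the weights $r_i$, $i>n_0$, to $r_1$ changes $a_t$ by a factor that tends to $e$. We may therefore assume that $r_i=0$ for $i>n_0$, so that $a_t\in G_{n_0}$. The letters $C,c$ denote positive constants that may change from line to line. They never depend on $t$ or on the vectors considered. Lebesgue measure is written $\abs{\cdot}$, and $\sys(\Gamma)$ is the length of a shortest nonzero vector of a lattice $\Gamma$.

\section{Growth of vectors in linear representations}\label{sec:growth}

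\subsection{Notation}
Let $e_0,\dots,e_n$ be the standard basis of $\R^{n+1}$, and $\bfe_1,\dots,\bfe_n$ that of $\R^n$. Let $E_{i,j}$ be the matrix units, $N_i=E_{i-1,i}$, and $U=u(\R^n)$. For $1\leq k\leq n$ let $S_k\cong\SL(k+1,\R)$ be the upper left block of $G$, and put
\[
H_k=\diag(k/2,\,k/2-1,\,\dots,\,-k/2,\,0,\dots,0)\in\Lie(S_k).
\]
Each finite dimensional representation $V$ of $G$ is given an $\SO(n+1)$-invariant inner product for which diagonal matrices are self-adjoint. We write $V^S$ for the vectors fixed by a subgroup $S$, and $\pi_k$ for the orthogonal projection onto $(V^{S_k})^\perp$. It commutes with $S_k$ and with the centralizer of $S_k$. By $\mathfrak{sl}_2$ theory,
\begin{equation}\label{eq:VU}
\text{$V^U$ is spanned by weight vectors, with weights $\geq0$ on each $E_{0,0}-E_{i,i}$.}
\end{equation}
We often use that the distance from $w$ to the common kernel of finitely many given operators $X_j$ is at most $C\max_j\norm{X_jw}$.

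\begin{lemma}\label{lem:back}
If $\norm{N_iw}\leq\delta$ for $1\leq i\leq k$, then for all $\sigma\geq0$,
\[
\norm{e^{-\sigma H_k}w}\leq\norm w+Ce^{C\sigma}\delta,\qquad
\norm{\pi_ke^{-\sigma H_k}w}\leq e^{-\sigma/2}\norm w+Ce^{C\sigma}\delta.
\]
\end{lemma}

\begin{proof}
The vector $w$ is within $C\delta$ of its orthogonal projection to the common kernel of $N_1,\dots,N_k$. This kernel is spanned by highest weight vectors for $S_k$. So it is the sum of $V^{S_k}$ and of subspaces on which $H_k$ has eigenvalue at least $1/2$.
\end{proof}

\subsection{Vectors rarely shrink}
Let $I$ be a compact interval. For $\tau\geq0$, a \emph{$\tau$-interval} is a subinterval of $I$ with length between $\frac12e^{-\tau}\abs I$ and $e^{-\tau}\abs I$. Every $\tau$-interval can be partitioned into $\tau'$-intervals when $\tau'\geq\tau$.

Let $\Xi$ be a Euclidean space and $H$ a self-adjoint operator on it. Let $P^+$ be the orthogonal projection onto the sum of the eigenspaces of $H$ with eigenvalue $\geq0$. Let $A(s)$, $s\in I$, be a continuous family of nilpotent operators with
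\begin{equation}\label{eq:kernel}
\ker A(s)\subset P^+\Xi.
\end{equation}
Fix $C_0>0$. We consider nonzero $C^1$ maps $\xi:[\tau^-,\infty)\times I\to\Xi$, where $\tau^-\geq0$, such that
\begin{equation}\label{eq:system}
\partial_\tau\xi=H\xi,\qquad\norm{e^{-\tau}\partial_s\xi-A(s)\xi}\leq C_0e^{-(\tau-\tau^-)}\norm\xi.
\end{equation}

\begin{proposition}\label{prop:growth}
Let $\theta=1/(2\dim\Xi)$ and let $J$ be a $\tau$-interval, $\tau\geq\tau^-$. The following hold with constants independent of $\xi$, $\tau^-$, $\tau$ and $J$.
\begin{enumerate}
\item $\norm{\xi(\tau,s)}\leq C\norm{\xi(\tau,s')}$ for $s,s'\in J$.
\item For each $\eps>0$ there is $C_\eps$ such that for all $\sigma\geq0$ and $\delta>0$,
\[
\abs[\big]{\{s\in J:\norm{\xi(\tau+\sigma,s)}\leq\delta\norm{\xi(\tau,s)}\}}\leq C_\eps e^{\eps\sigma}\delta^\theta\abs J.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is Gronwall's inequality. For (2), let $s_0\in I$ and $0\neq\zeta\in\Xi$. The span of the vectors $e^{\eta A(s_0)}\zeta$, $\eta\in\R$, is $A(s_0)$-invariant, so it contains a nonzero vector of $\ker A(s_0)$. By \eqref{eq:kernel}, the polynomial $\eta\mapsto P^+e^{\eta A(s_0)}\zeta$ is nonzero. Its degree is less than $\dim\Xi$, and by compactness its largest coefficient has norm at least $c\norm\zeta$. Therefore
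\begin{equation}\label{eq:poly}
\int_0^{\abs I}\norm{P^+e^{\eta A(s_0)}\zeta}^{-\theta}\,d\eta\leq C\norm\zeta^{-\theta}.
\end{equation}

Fix $T\geq1$. Let $s_0$ be the left endpoint of $J$ and $\zeta=\xi(\tau,s_0)$. By \eqref{eq:system} and the uniform continuity of $A$,
\[
\xi(\tau,s_0+e^{-\tau}\eta)=e^{\eta A(s_0)}\zeta+o(1)\norm\zeta\qquad(0\leq\eta\leq e^\tau\abs J),
\]
uniformly as $\tau-\tau^-\to\infty$. So there is $T_0$, depending on $T$, such that for $\tau\geq\tau^-+T_0$,
\[
\norm{\xi(\tau+T,s_0+e^{-\tau}\eta)}\geq\tfrac12\norm{e^{TH}e^{\eta A(s_0)}\zeta}\geq\tfrac12\norm{P^+e^{\eta A(s_0)}\zeta}.
\]
Together with \eqref{eq:poly} and (1), this gives
\[
\int_J\norm{\xi(\tau+T,s)}^{-\theta}\,ds\leq C_1\int_J\norm{\xi(\tau,s)}^{-\theta}\,ds,
\]
where $C_1$ does not depend on $T$. Choose $T$ with $C_1\leq e^{\eps T}$, and iterate, subdividing $J$ at each step. An initial time $T_0$ and a final time less than $T$ cost only a constant factor. Hence
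\[
\int_J\norm{\xi(\tau+\sigma,s)}^{-\theta}\,ds\leq C_\eps e^{\eps\sigma}\int_J\norm{\xi(\tau,s)}^{-\theta}\,ds\qquad(\tau\geq\tau^-).
\]
Now (2) follows from (1) and Markov's inequality.
\end{proof}

\section{Translates of nondegenerate curves}\label{sec:curves}

\subsection{Wronskians}
Fibering lemmas of the following kind are known; see \cite[Lemma~A.1]{CSTY} and \cite{Zh}. We include a proof in the regularity that we need.

\begin{lemma}\label{lem:fiber}
Let $\phi:\Omega\to\R^n$ be $C^n$ and nondegenerate. For almost every $s$ there is a polynomial map $\gamma:\R\to\R^d$ with $\gamma(0)=0$ such that the first $n$ derivatives of $h\mapsto\phi(s+\gamma(h))$ at $0$ are linearly independent.
\end{lemma}

\begin{proof}
For $p=(p_1,\dots,p_n)\in(\R^d)^n$, let $f_j(s,p)$ be the $j$-th derivative of $\phi(s+\sum_ip_ih^i/i!)$ at $h=0$. Write $p_0=s$ and $D=\sum_{j=0}^{n-1}p_{j+1}\cdot\nabla_{p_j}$. Then $Df_j=f_{j+1}$ for $j<n$.

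Suppose the lemma fails. Then there are $0\leq r<n$, a set $Z$ of positive measure, and a ball $P$ in $(\R^d)^n$, such that on $Z\times P$ the vectors $f_1,\dots,f_r$ are independent and $f_{r+1}$ lies in their span. We may assume that every point of $Z$ is a density point of $Z$, and that $\phi$ is nondegenerate there with the same $\ell$. Then a $C^1$ function that vanishes on $Z$ has zero gradient on $Z$.

Let $\Pi(s,p)$ be the orthogonal projection onto $\{f_1,\dots,f_r\}^\perp$. It is $C^1$ near $Z\times P$, as are its derivatives in $p$, and $D\Pi=0$ on $Z\times P$. If $\nabla_{p_j}\Pi=0$ on $Z\times P$ for some $j\geq1$, then $D\nabla_{p_j}\Pi=0$ there too. Since $[\nabla_{p_j},D]=\nabla_{p_{j-1}}$, it follows that $\nabla_{p_{j-1}}\Pi=0$ on $Z\times P$. As $\Pi$ does not depend on $p_n$, all first derivatives of $\Pi$ vanish on $Z\times P$.

In particular $\Pi$ is independent of $p$ there, so $\Pi f_1=0$ gives $\Pi\,\partial_i\phi=0$ on $Z$ for all $i$. Differentiating repeatedly, we find that on $Z$ the nonzero map $\Pi$ kills all partial derivatives of $\phi$ of orders $1,\dots,\ell$. This contradicts nondegeneracy.
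\end{proof}

As in \cite{SY22}, a curve is \emph{ordered regular} at $s$ if $\det(\phi_j^{(i)}(s))_{1\leq i,j\leq m}\neq0$ for $1\leq m\leq n$. Applying Lemma~\ref{lem:fiber} to $(\phi_1,\dots,\phi_m)$ shows that a nondegenerate curve is $C^n$ and ordered regular on an open set of full measure. For the rest of this section, $n\geq2$ and $I$ is a compact interval in that open set.

\subsection{A path from the identity to \texorpdfstring{$a_t$}{at}}
Put $\hat\phi=(1,\phi)$. For $0\leq i\leq n$, let $\omega_i(s)$ be the unique row vector in the span of $\hat\phi(s),\dots,\hat\phi^{(i)}(s)$ whose coordinates of index less than $i$ vanish and whose $i$-th coordinate is $1$. The matrix $W(s)$ with rows $\omega_0(s),\dots,\omega_n(s)$ is upper triangular and unipotent. It is $C^1$, because $\omega_n$ is constant and the other rows involve at most $n-1$ derivatives. The vector $\omega_{i-1}'$ lies in the span of $\hat\phi,\dots,\hat\phi^{(i)}$, has a nonzero coefficient at $\hat\phi^{(i)}$, and has zero coordinates of index less than $i$. Hence
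\begin{equation}\label{eq:frenet}
W'(s)=\Bigl(\sum_{i=1}^n\kappa_i(s)N_i\Bigr)W(s),
\end{equation}
where the functions $\kappa_i$ are continuous and nowhere zero.

For $1\leq k\leq n$, let $b_k(\tau)\in G$ be the positive diagonal matrix whose entries of index $i>k$ are $e^{-r_i}$, and whose entries of index $0,\dots,k$ form a geometric progression with ratio $e^{-\tau}$. Then $b_k(\tau+\sigma)=e^{\sigma H_k}b_k(\tau)$. The entry of index $k$ equals $e^{-r_k}$ when $\tau$ is
\[
\tau_k=\frac{2}{k(k+1)}\bigl((k+1)r_k+r_{k+1}+\dots+r_n\bigr).
\]
Put $\tau_{n+1}=0$. Since the weights decrease,
\begin{equation}\label{eq:gaps}
k\tau_k\geq(k+2)\tau_{k+1},\qquad\tau_1=nt+r_1\leq2nt.
\end{equation}
Moreover $b_n(0)=e$, $b_{k+1}(\tau_{k+1})=b_k(\tau_{k+1})$ and $b_1(\tau_1)=a_t$. So the arcs $b_k([\tau_{k+1},\tau_k])$, for $k=n,\dots,1$, form a path from $e$ to $a_t$. We call the $k$-th arc \emph{stage $k$}, and we also continue it past $\tau_k$. Define
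\[
\Phi_k(\tau,s)=b_k(\tau)W(s)\qquad(\tau\geq\tau_{k+1},\ s\in I).
\]

Let $V$ be a representation of $G$, let $v\in V$, and put $w=\Phi_k(\tau,s)v$. By \eqref{eq:frenet},
\begin{equation}\label{eq:w}
\partial_\tau w=H_kw,\qquad e^{-\tau}\partial_sw=N(s)w+\sum_{i>k}\kappa_i(s)\varrho_i(\tau)N_iw,
\end{equation}
where $N(s)=\sum_{i\leq k}\kappa_i(s)N_i$ and
\[
\varrho_{k+1}(\tau)=e^{-(1+k/2)(\tau-\tau_{k+1})},\qquad\varrho_i(\tau)=e^{r_i-r_{i-1}-\tau}\quad(i\geq k+2).
\]
Each $\varrho_i$ is at most $e^{-(\tau-\tau_{k+1})}$. The elements $N(s)$ and $2H_k$ belong to an $\mathfrak{sl}_2$-triple whose third member $N^-(s)$ is a combination of the $E_{i,i-1}$, $i\leq k$. Hence $H_k$ has nonnegative eigenvalues on $\ker N(s)$. Thus \emph{Proposition~\ref{prop:growth} applies to $w$, with $\tau^-=\tau_{k+1}$}.

We need a second system, which measures how far $w$ is from being fixed. The vector $w^0=w-\pi_kw$ does not depend on $\tau$. Put
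\begin{equation}\label{eq:xi}
\xi=(\xi_k,\dots,\xi_n),\qquad\xi_k=\pi_kw,\qquad\xi_i=\varrho_{k+1}\cdots\varrho_i\,E_{k,i}w^0\quad(i>k).
\end{equation}

\begin{lemma}\label{lem:xi}
Proposition~\ref{prop:growth} applies to $\xi$, with $\tau^-=\tau_{k+1}$ and with constants independent of $t$ and $v$.
\end{lemma}

\begin{proof}
Let $V^-$ be the space of vectors in $\pi_kV$ killed by all $E_{j,j-1}$, $j\leq k$. For $i>k$, the vector $E_{k,i}w^0$ is killed by these operators and has $H_k$-weight $-k/2$, so it lies in $V^-$. Thus $\xi$ takes values in $\Xi=\pi_kV\oplus(V^-)^{n-k}$. We have $\partial_\tau\xi=H\xi$, where $H$ acts as $H_k$ on $\xi_k$ and as the scalar $k/2-i$ on $\xi_i$ for $i>k$.

For $j\geq k+2$, the operator $N_j$ commutes with $\pi_k$. For $i>k$, the commutator $[E_{k,i},N_j]$ is $E_{k,i+1}$ if $j=i+1$, and is zero for the other $j\geq k+2$. Hence \eqref{eq:w} gives, with the last term omitted when the index exceeds $n$,
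\begin{align*}
e^{-\tau}\partial_s\xi_k&=\sum_{j>k}\kappa_j\varrho_j\pi_kN_j\xi_k+N(s)\xi_k+\kappa_{k+1}\xi_{k+1},\\
e^{-\tau}\partial_s\xi_i&=O(\varrho_{k+1}\norm{\xi_k})+\sum_{j\geq k+2}\kappa_j\varrho_jN_j\xi_i+\kappa_{i+1}\xi_{i+1}\qquad(i>k).
\end{align*}
So \eqref{eq:system} holds with the nilpotent operator
\[
A(s)\xi=\bigl(N(s)\xi_k+\kappa_{k+1}\xi_{k+1},\ \kappa_{k+2}\xi_{k+2},\ \dots,\ \kappa_n\xi_n,\ 0\bigr),
\]
read as $N(s)$ when $k=n$. If $A(s)\xi=0$, then $\xi_i=0$ for $i\geq k+2$, and $\xi_{k+1}\in\ker N^-(s)\cap N(s)V=\{0\}$. Therefore $N(s)\xi_k=0$, and \eqref{eq:kernel} follows.
\end{proof}

\subsection{Subexponential non-divergence}
We say that a statement holds for \emph{typical} $s\in I$ if there is $c>0$ such that, for all large $t$, it holds outside a set of measure at most $e^{-ct}$.

\begin{proposition}\label{prop:slow}
Let $\Gamma_t$ be a relatively compact family of lattices in $V$, and let $\eps,M>0$. For typical $s$,
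\[
\sys(\Phi_k(\tau,s)\Gamma_t)\geq e^{-\eps t}\qquad\text{for all $k$ and all $\tau_{k+1}\leq\tau\leq Mt$.}
\]
\end{proposition}

\begin{proof}
We may assume $M\geq2n$. Let $m=\dim V$, and let $c_1\geq1$ bound the norm of every $H_k$ on every $\bigwedge^iV$. Fix a small $\eta>0$ and put $q=2c_1\eta t$. Write $\norm{g\Delta}$ for the covolume of $g\Delta$ in its span, and define
\[
h(g)=\max_\Delta\bigl(-\log\norm{g\Delta}-q\,i(m-i)\bigr),
\]
where $\Delta$ runs over the primitive subgroups of $\Gamma_t$ and $i\in\{0,\dots,m\}$ is the rank of $\Delta$. We claim that for given $k$, $\tau\geq\tau_{k+1}$ and $0\leq\sigma\leq\eta t$, typical $s$ satisfy
\begin{equation}\label{eq:step}
h(\Phi_k(\tau+\sigma,s))\leq h(\Phi_k(\tau,s))+\eta^2t.
\end{equation}

Partition $I$ into $\tau$-intervals $J$ and choose $s_J\in J$. Suppose \eqref{eq:step} fails at $s\in J$. Let $\Delta$, of rank $i$, attain the maximum at $g=\Phi_k(\tau+\sigma,s)$. Then
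\begin{equation}\label{eq:drop}
\norm{\Phi_k(\tau+\sigma,s)\Delta}\leq e^{-\eta^2t}\norm{\Phi_k(\tau,s)\Delta}.
\end{equation}
Let $\Delta'\neq\Delta$ be primitive of rank $i$. Then $\Delta\cap\Delta'$ and $\Delta+\Delta'$ have ranks $i-j$ and $i+j$ for some $j\geq1$, and
\[
\norm{g(\Delta\cap\Delta')}\,\norm{g(\Delta+\Delta')}\leq\norm{g\Delta}\,\norm{g\Delta'}.
\]
The maximality of $\Delta$ now gives $\norm{g\Delta'}\geq e^{2qj^2}\norm{g\Delta}$. Passing from $g$ to $\Phi_k(\tau,s_J)$ changes covolumes by a factor of at most $Ce^{c_1\eta t}$. So for large $t$, $\Delta$ is the unique primitive subgroup of rank $i$ with least covolume at $\Phi_k(\tau,s_J)$. Hence there are at most $m+1$ possibilities for $\Delta$ on $J$. By Proposition~\ref{prop:growth}(2) in $\bigwedge^iV$, each satisfies \eqref{eq:drop} on a proportion at most $Ce^{-\theta\eta^2t/2}$ of $J$. This proves the claim.

Divide each interval $[\tau_{k+1},Mt]$ into $O(1/\eta)$ steps of length at most $\eta t$, with $\tau_k$ among the division points. Apply \eqref{eq:step} to all these steps. We have $h(\Phi_n(0,s))\leq C$, and each $\Phi_k(\tau,s)$ is reached from $\Phi_n(0,s)$ by $O(1/\eta)$ steps and part of one more. So for typical $s$, $h(\Phi_k(\tau,s))\leq C\eta t$ throughout, with $C$ independent of $\eta$. Finally $-\log\sys(g\Gamma_t)\leq h(g)+qm$, and $\eta$ is arbitrary.
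\end{proof}

\subsection{Nearly fixed vectors}
Let $\cD_t$ be a family of subsets of $V$. For $R\geq1$ and $0<\beta\leq1$, put
\[
\cF_t(k,\tau,s;R,\beta)=\{v\in\cD_t:\norm{\Phi_k(\tau,s)v}\leq R,\ \norm{\pi_k\Phi_k(\tau,s)v}\leq e^{-\beta t}\}.
\]
Call the family $\cD_t$ \emph{sparse} if, for all $R,\beta,M,\eps$, typical $s$ satisfy
\begin{equation}\label{eq:sparse}
\#\cF_t(k,\tau,s;R,\beta)\leq e^{\eps t}\qquad\text{for all $k$ and all $\tau_{k+1}\leq\tau\leq Mt$.}
\end{equation}
By Proposition~\ref{prop:slow}, a relatively compact family of lattices is sparse. The next result is the main step in the proof of Theorem~\ref{thm:general}.

\begin{proposition}\label{prop:key}
Let $\cD_t$ be sparse, and let $R,\beta,M$ be given. There is $c>0$ such that the following holds for typical $s$. For all $k$, all $\tau_{k+1}\leq\tau\leq Mt$ and all $v\in\cF_t(k,\tau,s;R,\beta)$,
\[
\norm{W(s)v}\leq\norm{\Phi_k(\tau,s)v}+e^{-ct}\qquad\text{and}\qquad\max_{1\leq i\leq n}\norm{E_{0,i}v}\leq e^{-ct}.
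\]
\end{proposition}

\begin{proof}
We use descending induction on $k$, for all $R,\beta,M$ at once. Let $v\in\cF_t(k,\tau,s;R,\beta)$, and define $w^0$ and $\xi$ as in \eqref{eq:xi}. Note that $\norm{w^0}\leq\norm{\Phi_k(\tau,s)v}\leq R$ at the point $s$. Let $c_1\geq1$ bound the norm of $H_k$ on $V$, and put $\beta'=\beta/(4c_1)$.

\subsubsection*{Step 1: return to the start of the stage}
We claim that for typical $s$, every such $v$ satisfies
\begin{equation}\label{eq:start}
\norm{\xi(\tau_{k+1},s)}\leq e^{-\beta't}.
\end{equation}
Choose $\tau^*\in\tau_{k+1}+\Z$ with $0\leq\tau^*-\tau-2\beta't\leq1$. From $\tau$ to $\tau^*$, the component $\xi_k$ grows by a factor of at most $Ce^{\beta t/2}$, and $\varrho_{k+1}(\tau^*)\leq e^{-2\beta't}$. Hence
\[
\norm{\xi(\tau^*,s)}\leq CRe^{-2\beta't}.
\]
Suppose that \eqref{eq:start} fails. Let $\tau'$ be the first element of $\tau_{k+1}+\N$ with $\norm{\xi(\tau',s)}\leq e^{-\beta't}$. Then $\tau'\leq\tau^*\leq(M+1)t$ and $\norm{\xi(\tau',s)}\geq ce^{-\beta't}$, so
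\begin{equation}\label{eq:xidrop}
\norm{\xi(\tau^*,s)}\leq CRe^{-\beta't}\norm{\xi(\tau',s)}.
\end{equation}
Since $w^0$ does not depend on $\tau$, we also have $\norm{\Phi_k(\tau',s)v}\leq R+1$.

For each $\tau'$ fix a partition of $I$ into $\tau'$-intervals, and let $J$ be the one containing $s$. Proposition~\ref{prop:growth}(1), applied to both $w$ and $\xi$, shows that
\[
v\in\cF_t(k,\tau',s';R',\beta'/2)\qquad\text{for every }s'\in J,
\]
where $R'$ is a constant. Discard the $s$ at which \eqref{eq:sparse} fails for the parameters $R',\beta'/2,M+1,\eps$. In each $J$ that still contains a point, choose one such point $s'$. Then $v$ belongs to a set of at most $e^{\eps t}$ vectors determined by $\tau'$ and $J$.

For each of these vectors and each $\tau^*$, Lemma~\ref{lem:xi} shows that \eqref{eq:xidrop} holds on a proportion at most $Ce^{\eps(M+1)t-\theta\beta't}$ of $J$. There are $O(t^2)$ pairs $(\tau',\tau^*)$. So the remaining $s$ at which \eqref{eq:start} fails for some $\tau$ and $v$ have measure at most $Ct^2e^{\eps(M+2)t-\theta\beta't}$. For small $\eps$ this proves the claim.

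\smallskip
From now on assume \eqref{eq:start}, and put $b=b_k(\tau_{k+1})$ and $w=bW(s)v$. Then $\norm{w-w^0}\leq e^{-\beta't}$. Let $\eta>0$ be small compared with $\beta'$.

\subsubsection*{Step 2: the case $\tau_{k+1}\leq\eta t$}
This includes the case $k=n$. Here $r_i\leq C\eta t$ for $i>k$. So the entries of $\log b$ and the numbers $\log\varrho_i(\tau_{k+1})$ are $O(\eta t)$. Write $\delta$ for any quantity that is $O(e^{-\beta't+C\eta t})$.

For $i\leq k$ we have $E_{0,i}w^0=0$. For $i>k$ we have $\norm{E_{0,i}w^0}=\norm{E_{k,i}w^0}\leq\delta$, by \eqref{eq:start} and because $w^0$ is fixed by $\SO(k+1)$. Since $b$ and $W(s)$ normalize $U$, the vectors $w$, $W(s)v$ and $v$ all lie within $\delta$ of $V^U$. This gives the second inequality.

Let $a=\exp\sum_{i>k}r_i(E_{0,0}-E_{i,i})$. Then $ab\inv\in S_k$, so $aW(s)v=ab\inv w$ lies within $\delta$ of $w^0$. By \eqref{eq:VU}, $a$ shortens no vector of $V^U$. Hence
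\[
\norm{W(s)v}\leq\norm{aW(s)v}+\delta\leq\norm{w^0}+\delta,
\]
which gives the first inequality.

\subsubsection*{Step 3: the case $\tau_{k+1}>\eta t$}
We have $w=\Phi_{k+1}(\tau_{k+1},s)v$. Since $\varrho_{k+1}(\tau_{k+1})=1$, \eqref{eq:start} gives $\norm{N_iw}\leq Ce^{-\beta't}$ for $i\leq k+1$. Let $\sigma=\eta't$, with $\eta'>0$ small compared with $\eta$. By \eqref{eq:gaps}, $\tau_{k+1}-\sigma\geq\tau_{k+2}$. Lemma~\ref{lem:back} shows that
\begin{gather*}
\norm{\Phi_{k+1}(\tau_{k+1}-\sigma,s)v}\leq\norm{w^0}+e^{-\beta't/2},\\
v\in\cF_t(k+1,\tau_{k+1}-\sigma,s;R+1,\eta'/4).
\end{gather*}
The induction hypothesis completes the proof.
\end{proof}

\begin{corollary}\label{cor:key}
Let $\cD_t$ be sparse, and let $R,\beta$ be given. There is $c>0$ such that the following holds for typical $s$. If $v\in\cD_t$ and $w=a_tW(s)v$ satisfies $\norm w\leq R$ and $\norm{N_1w}\leq e^{-\beta t}$, then
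\[
\norm{W(s)v}\leq\norm w+e^{-ct}\qquad\text{and}\qquad\max_i\norm{E_{0,i}v}\leq e^{-ct}.
\]
\end{corollary}

\begin{proof}
We have $w=\Phi_1(\tau_1,s)v$, and $\tau_1-\tau_2\geq t$ by \eqref{eq:gaps}. As in Step~3, apply Lemma~\ref{lem:back} with $k=1$ and $\sigma=\eta't$, and then Proposition~\ref{prop:key}.
\end{proof}

\section{Limiting distributions in a general homogeneous space}\label{sec:limits}

We may assume that $L$ is connected and, after conjugating $\Lambda$, that $x=e\Lambda$. Until \S\ref{subsec:general} we assume $n\geq2$.

\subsection{Non-divergence}
A continuous function $f$ is \emph{$(C,\alpha)$-good} on an open set if, for every ball $B$ in that set and every $\eps>0$,
\[
\abs{\{s\in B:\abs{f(s)}<\eps\}}\leq C\bigl(\eps/\sup\nolimits_B\abs f\bigr)^\alpha\abs B.
\]
Norms of polynomial maps of bounded degree are good with uniform constants.

\begin{theorem}[{\cite[Theorem~5.2]{KM}}]\label{thm:KM}
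Let $\Gamma\subset\R^m$ be a lattice, $B\subset\R^d$ a ball, $h:3^mB\to\GL(m,\R)$ continuous, and $0<\rho\leq1/m$. Suppose that for every nonzero decomposable $v\in\bigwedge^j\Gamma$, $1\leq j\leq m$, the function $\norm{h(\cdot)v}$ is $(C,\alpha)$-good on $3^mB$ and has supremum at least $\rho$ on $B$. Then for $0<\eps\leq\rho$,
\[
\abs{\{s\in B:\sys(h(s)\Gamma)<\eps\}}\leq C'(\eps/\rho)^\alpha\abs B,
\]
where $C'$ depends only on $C,\alpha,d,m$.
\end{theorem}

The following reduction is standard.

\begin{lemma}\label{lem:reduce}
There are a representation $L\to\SL(V_0)$ and a lattice $\Gamma_0\subset V_0$ such that, for every compact $\Sigma\subset L$ and every $\eps>0$, the set $\{gx:g\in G\Sigma,\ \sys(g\Gamma_0)\geq\eps\}$ is relatively compact in $L/\Lambda$.
\end{lemma}

\begin{proof}
Let $\bar L$ be the largest quotient of $L$ that is semisimple with trivial center and no compact factors. The image $\bar\Lambda$ of $\Lambda$ is a lattice, and $L/\Lambda\to\bar L/\bar\Lambda$ is proper \cite[\S6]{BQ}. A finite cover of $\bar L/\bar\Lambda$ is a product of quotients $L_j/\Lambda_j$ by irreducible lattices. Compact quotients may be ignored. So may those with $L_j$ of real rank one, since $G$ has rank at least two and maps trivially to them. The remaining $\Lambda_j$ are non-uniform lattices in higher rank. By Margulis' arithmeticity theorem \cite[Chapter~IX]{Ma}, a finite index subgroup of each is an arithmetic group preserving a lattice in $\Lie(L_j)$, and the resulting map to the space of lattices in $\Lie(L_j)$ is proper. Take the direct sum of these lattices, and apply Mahler's criterion.
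\end{proof}

Put $\Gamma=\bigoplus_j\bigwedge^j\Gamma_0$. The family of lattices $g_t\Gamma$ is sparse.

\subsection{Ratner's theorem and linearization}\label{subsec:lin}
We recall the facts we need from \cite{Ra1}, \cite{DM} and \cite[\S4]{Sh96}. Let $U_1=u(\R\bfe_1)$. Let $\cH$ be the countable family of closed connected subgroups $F\subset L$ such that $Fx$ carries an $F$-invariant probability measure $\lambda_F$ that is ergodic for the subgroup generated by the unipotent one-parameter subgroups in $F$. Put
\[
N(F)=\{g\in L:g\inv U_1g\subset F\},\qquad S(F)=\bigcup_{F'\in\cH,\ F'\subsetneq F}N(F').
\]
If $\mu$ is a $U_1$-invariant probability measure, there is $F\in\cH$ with $\mu(N(F)x)>0$ and $\mu(S(F)x)=0$. Almost every ergodic component of $\mu$ on $N(F)x$ is then a translate of $\lambda_F$.

Let $V=\bigwedge\Lie(L)$, and let $p_F$ span $\bigwedge^{\dim F}\Lie(F)$. The orbit $\Lambda p_F$ has no accumulation point in $V$ \cite[Theorem~3.4]{DM}. There is a subspace $\cA\subset V$ with $N(F)=\{g:gp_F\in\cA\}$. The linearization theorem says the following. Given a compact set $\Sigma\subset N(F)\setminus S(F)$ and $\eps>0$, there is a compact $D\subset\cA$ such that, for each neighborhood $\cO$ of $D$, some neighborhood $\Psi$ of $\Sigma x$ has this property: for every $g\in L$ and every bounded interval $J$,
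\begin{equation}\label{eq:lin}
\abs{\{\zeta\in J:u(\zeta\bfe_1)gx\in\Psi\}}\geq\eps\abs J\ \Longrightarrow\ u(J\bfe_1)g\gamma p_F\subset\cO\text{ for some }\gamma\in\Lambda.
\end{equation}

The orbit $\Lambda p_F$ need not lie in a lattice, so its sparseness requires an argument. We move to a compact part of $L/\Lambda$ by an element of $S_k$, which hardly affects the vectors being counted.

\begin{proposition}\label{prop:sparse}
In the setting of Section~\ref{sec:curves}, the family $\cD_t=g_t\Lambda p_F$ is sparse.
\end{proposition}

\begin{proof}
Fix $R,\beta,M$. For $z=(z_{ij})$ in the unit ball of $\R^{k(k+1)}$, put
\[
\Theta(z)=\prod_{0\leq i\neq j\leq k}\exp(e^{\beta't}z_{ij}E_{i,j})\in S_k,
\]
in some fixed order. Choose $\beta'\in(0,1]$ so small that $\Theta(z)$ has norm at most $e^{\beta t}$ on $V$ for large $t$. Then
\begin{equation}\label{eq:theta}
\norm{\Theta(z)\Phi_k(\tau,s)v}\leq R+1\qquad\text{for all }v\in\cF_t(k,\tau,s;R,\beta).
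\end{equation}

Choose $0<\rho\leq1$ with $\norm{W(s)g_tv}\geq2\rho$ for all $s\in I$, all large $t$ and all nonzero $v\in\Gamma$. Suppose that such a $v$ has $\sup_z\norm{\Theta(z)w}\leq\rho$, where $w=\Phi_k(\tau,s)g_tv$. Restricting $z$ to the coordinate axes gives $\norm w\leq\rho$ and $\norm{E_{i,j}w}\leq Ce^{-\beta't}$ for $i\neq j$ in $\{0,\dots,k\}$. So $\norm{\pi_kw}\leq e^{-\beta't/2}$. For typical $s$, Proposition~\ref{prop:key} for the family $g_t\Gamma$ then gives $\norm{W(s)g_tv}\leq\rho+e^{-ct}$, a contradiction.

Hence, for typical $s$ and all $k$ and $\tau\leq Mt$, Theorem~\ref{thm:KM} applies to the polynomial map $z\mapsto\Theta(z)\Phi_k(\tau,s)g_t$ and the lattice $\Gamma_0$. By Lemma~\ref{lem:reduce}, there is $z$ for which $\Theta(z)\Phi_k(\tau,s)g_t\in\Sigma\Lambda$, where $\Sigma\subset L$ is a fixed compact set. The number of vectors of norm at most $R+1$ in $g\Lambda p_F$ is bounded uniformly for $g\in\Sigma$. So by \eqref{eq:theta}, $\#\cF_t(k,\tau,s;R,\beta)$ is bounded.
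\end{proof}

\subsection{Proof of Theorem~\ref{thm:shrink}}
Let $t$ run through the sequence $t_i$, and let $I$ be as in Section~\ref{sec:curves}. We have $\sum_ie^{-ct_i}<\infty$ for every $c>0$. By the Borel--Cantelli lemma, almost every $s\in I$ has the following property. For each $R\in\N$ and each of the countably many families $g_t\Gamma$ and $g_t\Lambda p_F$, the conclusion of Corollary~\ref{cor:key} with $\beta=\eps$ holds at $s$ for all large $t$. Fix such an $s$.

\subsubsection*{Replacing the arc by a unipotent segment}
Let $z$ be the identity matrix with its row of index $1$ replaced by $\omega_1(s)=(0,\phi'(s))/\phi_1'(s)$. Then $zu(\phi(s))=mW(s)$, where $m$ is upper triangular, unipotent, and has the same first two rows as the identity. As the weights decrease, $z_t=a_tza_t\inv$ and $m_t=a_tma_t\inv$ are bounded. Also $z_t\in G_{n_0}$, and $m_t$ commutes with $N_1$. Put
\[
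h_t=z_ta_tu(\phi(s))=m_ta_tW(s)\in G_{n_0},\qquad T_t=\phi_1'(s)e^{\eps\tau_1}.
\]
Since $\phi$ is $C^2$ near $s$ and $e^{\tau_1}\delta_t^2\to0$, Taylor's formula gives
\[
z_ta_tu(\phi(s+\delta_t\eta))=u(o(1))\,u(T_t\eta\bfe_1)h_t\qquad(0\leq\eta\leq1).
\]
The measure $\mu_{\cl{G_{n_0}x}}$ is $G_{n_0}$-invariant. So it suffices to show that it is the limit of the images $\mu_t$ of Lebesgue measure on $[0,1]$ under $\eta\mapsto u(T_t\eta\bfe_1)h_tg_tx$.

Let $v$ belong to one of our families, and suppose that
\[
\norm{u(T_t\eta\bfe_1)h_tv}\leq R\qquad(0\leq\eta\leq1).
\]
Then $w=a_tW(s)v$ satisfies $\norm w\leq CR$ and $\norm{N_1w}\leq CR/\abs{T_t}\leq e^{-\eps t}$ for large $t$. By the choice of $s$,
\begin{equation}\label{eq:conseq}
\norm v\leq CR+o(1)\qquad\text{and}\qquad\max_i\norm{E_{0,i}v}=o(1).
\end{equation}
For small $R$, no nonzero vector of $g_t\Gamma$ satisfies the first inequality. Theorem~\ref{thm:KM} and Lemma~\ref{lem:reduce} therefore show that the measures $\mu_t$ are tight. Pass to a subsequence with $\mu_t\to\mu$. Then $\mu$ is $U_1$-invariant, because $\abs{T_t}\to\infty$. By \eqref{eq:gt}, it is supported on $\cl{G_{n_0}x}$.

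\subsubsection*{Identifying the limit}
Choose $F$ as in \S\ref{subsec:lin}, and a compact $\Sigma\subset N(F)\setminus S(F)$ with $\mu(\Sigma x)>0$. Apply \eqref{eq:lin} with the proportion $\mu(\Sigma x)/2$. Along a subsequence we obtain $\gamma_t\in\Lambda$, and bounded neighborhoods $\cO_t$ shrinking to $D$, such that
\begin{equation}\label{eq:inO}
u(T_t\eta\bfe_1)h_tg_t\gamma_tp_F\in\cO_t\qquad(0\leq\eta\leq1).
\end{equation}
By \eqref{eq:conseq} the vectors $\gamma_tp_F$ are bounded, so we may assume that they all equal one vector $p=\gamma p_F$. Replace $F$ by $\gamma F\gamma\inv$, which does not change $N(F)x$ or $S(F)x$. We may then take $p=p_F$.

By \eqref{eq:conseq}, $p$ is fixed by $U$. Hence $u(\phi(s))g_tp\to p$, while $a_tu(\phi(s))g_tp$ is bounded. Since $\log a_t=\sum_ir_i(E_{0,0}-E_{i,i})$, \eqref{eq:VU} shows that $p$ is killed by $E_{0,0}-E_{i,i}$ for $i\leq n_0$. By $\mathfrak{sl}_2$ theory it is killed by $E_{i,0}$ for $i\leq n_0$. These elements and $\Lie(U)$ generate $\Lie(G_{n_0})$, so $G_{n_0}$ fixes $p$.

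If $g\in g_t\inv G_{n_0}g_t$, then $g\in\cl{G_{n_0}\Lambda}$ by \eqref{eq:gt}, and so $g\inv p\in\cl{\Lambda p}=\Lambda p$. As $G_{n_0}$ is connected and $\Lambda p$ is discrete, $G_{n_0}$ fixes $g_tp$. Now \eqref{eq:inO} reads $g_tp\in\cO_t$. Thus $p\in\cA$, that is, $U_1\subset F$.

The group $G_{n_0}$ normalizes $F$, and the normal closure of $U_1$ in $G_{n_0}$ is $G_{n_0}$. Hence $G_{n_0}\subset F$, and $\mu$ is supported on $Fx\subset N(F)x$. Almost every ergodic component of $\mu$ is a translate of $\lambda_F$ supported on $Fx$, so it equals $\lambda_F$. Therefore $\mu=\lambda_F$ and $Fx=\cl{G_{n_0}x}$. \qed

\subsection{Proof of Theorem~\ref{thm:general}}\label{subsec:general}
Write $f_t(s)=f(a_tu(\phi(s))g_tx)$. By approximation in $L^1$, we may take $\nu$ to be normalized Lebesgue measure on a small cube $Q$ inside a prescribed open set of full measure.

If $n=1$, then $\nabla\phi\neq0$ almost everywhere by Lemma~\ref{lem:fiber}, so $\phi_*\nu$ is absolutely continuous. The assertion reduces to the case of a line, which is contained in \cite[Theorem~1.1]{SY22}.

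Let $n\geq2$ and $d=1$. Every sequence $t\to\infty$ has a subsequence to which Theorem~\ref{thm:shrink} applies. Since
\[
\int_Qf_t(s)\,ds=\int_Q\int_0^1f_t(s+\delta_t\eta)\,d\eta\,ds+O(\delta_t),
\]
\eqref{eq:main} follows by bounded convergence.

Let $d>1$. By Lemma~\ref{lem:fiber} and continuity, we may assume that there are a polynomial map $\gamma$ with $\gamma(0)=0$ and $h_0>0$ such that $h\mapsto\phi(s+\gamma(h))$ is nondegenerate on $(0,h_0)$ for every $s\in Q$. For $0<h_1<h_0$,
\[
\int_Qf_t(s)\,ds=\int_Q\frac1{h_1}\int_0^{h_1}f_t(s+\gamma(h))\,dh\,ds+O(h_1).
\]
Let $t\to\infty$, using the case $d=1$, and then let $h_1\to0$. \qed

\section{Nondegenerate manifolds in the space of lattices}\label{sec:lattices}

In this section $x$ is a unimodular lattice in $\R^{n+1}$, and $V=\bigoplus_{j=1}^{n+1}\bigwedge^j\R^{n+1}$. For a lattice $y$ put $\Gamma_y=\bigoplus_j\bigwedge^jy\subset V$. For $\bfy\in\R^n$, let $\iota_\bfy$ be contraction with $\sum_{i\geq1}y_ie_i^*$. On $V$ we have
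\begin{equation}\label{eq:affine}
u(\bfy)=1+X_\bfy,\qquad X_\bfy w=e_0\wedge\iota_\bfy w.
\end{equation}

Let $Y$ be the smallest subspace that is spanned by vectors of $x$ and contains $e_0,\dots,e_{n_0}$. Put
\[
L_0=\{g\in G:(g-1)\R^{n+1}\subset Y\}\cong\SL(Y)\ltimes\Hom(\R^{n+1}/Y,Y).
\]
Then $G_{n_0}\subset L_0$, and the orbit $L_0x$ is closed and has finite volume. We will show that the limit in \eqref{eq:main} is the invariant measure on $L_0x$. This limit is supported on $\cl{G_{n_0}x}$, so it will follow that $\cl{G_{n_0}x}=L_0x$.

\subsection{Subgroups containing a transvection}

\begin{lemma}\label{lem:transvection}
Let $\mathbf F$ be a proper connected algebraic subgroup of the complexification $\mathbf L_0$ of $L_0$. Suppose that $\mathbf F$ has no nontrivial characters and contains $u(\bfy)$ for some nonzero $\bfy\in\R^{n_0}\times\{0\}$. Then $\mathbf F$ fixes a vector of $V_\Cx$ that $\mathbf L_0$ does not fix.
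\end{lemma}

\begin{proof}
The image $\bar{\mathbf F}$ of $\mathbf F$ in $\SL(Y_\Cx)$ contains a transvection. If it preserves a proper nonzero subspace, then it fixes the top exterior power of that subspace, and we are done. Otherwise it is semisimple and irreducible, and so it is $\SL(Y_\Cx)$ or a symplectic group \cite[Theorem~1.4]{Ka}. A proper symplectic subgroup fixes a bivector that $\SL(Y_\Cx)$ does not fix.

It remains to treat $\bar{\mathbf F}=\SL(Y_\Cx)$. A Levi subgroup of $\mathbf F$ acts trivially on some complement $Y'$ of $Y_\Cx$. The unipotent radical of $\mathbf F$ is a proper $\SL(Y_\Cx)$-submodule of $\Hom(Y',Y_\Cx)$. It therefore consists of the maps that vanish on some nonzero subspace of $Y'$. Any nonzero vector of that subspace has the required property.
\end{proof}

\subsection{Non-divergence and unipotent invariance}
By \cite[Proposition~3.4]{KM}, near any point where $\phi$ is nondegenerate, all linear combinations of $1,\phi_1,\dots,\phi_n$ are $(C,\alpha)$-good with the same constants. So we may take $\nu$ to be normalized Lebesgue measure on a closed cube $Q$, where $\phi$ is everywhere nondegenerate and these combinations are good on a large dilate of $Q$. By \eqref{eq:affine}, the functions $s\mapsto\norm{Pu(\phi(s))v}$ are then good with uniform constants, for all $v\in V$ and all linear maps $P$ of $V$. We apply goodness and Theorem~\ref{thm:KM} to cubes by passing to circumscribed balls.

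\begin{lemma}\label{lem:bounded}
Fix a cube $Q'\subset Q$, $g\in G_{n_0}$ and $R>0$. For all large $t$, every $v\in\Gamma_x$ with $\sup_{s\in Q'}\norm{ga_tu(\phi(s))v}\leq R$ is fixed by $L_0$.
\end{lemma}

\begin{proof}
The functions $1,\phi_1,\dots,\phi_n$ are linearly independent on $Q'$. So by \eqref{eq:affine}, $a_tv$ and all $a_tE_{0,i}v$ are bounded. Write $v=\sum_Jv_Je_J$, where $e_J=\bigwedge_{j\in J}e_j$. If $0\in J$, then $a_t$ multiplies $e_J$ by $\exp\sum_{i\notin J}r_i$. This factor is at least $1$, and it tends to infinity unless $J\supset\{0,\dots,n_0\}$. If $0\notin J$ and $i=\min J$, then $E_{0,i}e_J=\pm e_{J'}$ with $0\in J'$ and $1\notin J'$, so $v_J=O(e^{-r_1})$.

Thus $v$ lies in a fixed finite subset of $\Gamma_x$, and for large $t$ we have $v_J=0$ unless $J\supset\{0,\dots,n_0\}$. The rational subspace $\{e:e\wedge v=0\}$ then contains $e_0,\dots,e_{n_0}$, and hence $Y$. So $v$ is divisible by $\bigwedge^{\dim Y}Y$, and $L_0$ fixes it.
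\end{proof}

In particular, for large $t$ the supremum in Lemma~\ref{lem:bounded} is at least $\min(R,\sys\Gamma_x)$ for every nonzero $v\in\Gamma_x$. This bound does not depend on $g$ or $Q'$. Theorem~\ref{thm:KM} and Mahler's criterion now give the following two statements.
\begin{enumerate}
\item[(N1)] For each $c>0$ there is a compact set $K$ such that, for every cube $Q'\subset Q$ and every $g\in G_{n_0}$,
\[
\abs{\{s\in Q':ga_tu(\phi(s))x\notin K\}}\leq c\abs{Q'}\qquad\text{for all large }t.
\]
\item[(N2)] For each compact set $K$ there is a compact set $K'$ with this property. If $g\in G$, $B\subset Q$ is a cube, and $gu(\phi(s))x\in K$ for some $s\in B$, then $gu(\phi(s))x\in K'$ on at least half of $B$.
\end{enumerate}

By (N1), along a subsequence of any given sequence $t\to\infty$, the images of $\nu$ under $s\mapsto(s,a_tu(\phi(s))x)$ converge to a probability measure $\int\delta_s\otimes\mu_s\,d\nu(s)$ on $Q\times L_0x$. We may also assume that each $e^{r_i-r_1}$ has a limit $\lambda_i$. Then $\lambda_1=1$, and $\lambda_i=0$ for $i>n_0$. Define $A(s):\R^d\to\R^n$ by $A(s)h=(\lambda_i\nabla\phi_i(s)\cdot h)_i$, and let $T_s\subset\R^{n_0}\times\{0\}$ be its image. Lemma~\ref{lem:fiber}, applied to $\phi_1$, shows that $T_s\neq0$ almost everywhere. For fixed $h$, uniformly in $s$,
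\[
a_tu(\phi(s+e^{-nt-r_1}h))=u(A(s)h+o(1))\,a_tu(\phi(s)).
\]
So the limit measure is invariant under $(s,y)\mapsto(s,u(A(s)h)y)$. Hence $\mu_s$ is $u(T_s)$-invariant for almost every $s$.

\subsection{Linearization in the exterior algebra}

\begin{proposition}\label{prop:avoid}
For almost every $s$ and $\mu_s$-almost every $y$, each vector of $\Gamma_y$ that is fixed by $u(T_s)$ is fixed by $L_0$.
\end{proposition}

\begin{proof}
Suppose not. Then there are $k\geq1$, $R\geq1$, $c_0>0$ and a set $Z\subset Q$ of positive measure with the following property. For $s\in Z$ we have $\dim T_s=k$, and with $\mu_s$-probability at least $c_0$ the lattice $\Gamma_y$ contains a vector of norm less than $R$ that is fixed by $u(T_s)$ but not by $L_0$.

Let $s_0\in Z$ be a density point of $Z$ in the interior of $Q$. Choose $z\in\SO(n+1)\cap G_{n_0}$, fixing $e_0$, with $zu(T_{s_0})z\inv=u(\R^k)$, where $\R^k$ is spanned by $\bfe_1,\dots,\bfe_k$. Let $H=\sum_{i=1}^k(E_{0,0}-E_{i,i})$. Let $\pi_+$ be the orthogonal projection of $V$ onto the sum of the eigenspaces of $H$ with positive eigenvalue. These eigenvalues are integers.

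We choose in turn a large $\sigma$, a small cube $Q'$ centered at $s_0$, and a large $t$. The constants below depend on none of these. Put
\[
g=e^{-\sigma H}z\in G_{n_0},\qquad y(s)=ga_tu(\phi(s))x,\qquad F_v(s)=ga_tu(\phi(s))v.
\]

\subsubsection*{A lower bound}
The eigenvalues of $H$ on $V^{u(\R^k)}$ are nonnegative. So a vector $w$ fixed by $u(T_{s_0})$ satisfies $\norm{gw}\leq\norm w$ and $\norm{\pi_+gw}\leq e^{-\sigma}\norm w$. For $s\in Z\cap Q'$ the space $T_s$ is close to $T_{s_0}$. Hence, if $Q'$ is small, a vector $w$ of norm less than $R$ fixed by $u(T_s)$ satisfies
\[
\norm{gw}<2R,\qquad\norm{\pi_+gw}<2Re^{-\sigma}.
\]
The existence of $w\in\Gamma_y\setminus V^{L_0}$ with these two properties is an open condition on $y\in L_0x$. We may assume $\abs{Z\cap Q'}\geq\abs{Q'}/2$. Take $K$ from (N1) with $c=c_0/6$, and for $v\in\Gamma_x\setminus V^{L_0}$ let
\[
E_v=\{s\in Q':y(s)\in K,\ \norm{F_v(s)}<2R,\ \norm{\pi_+F_v(s)}<2Re^{-\sigma}\}.
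\]
Weak convergence gives, for large $t$,
\begin{equation}\label{eq:lower}
\abs[\Big]{\bigcup_vE_v}\geq c_0\abs{Q'}/6.
\end{equation}

\subsubsection*{The variation of $F_v$ is controlled by $\pi_+F_v$}
We claim that for every cube $B\subset Q'$ and every $v\in V$,
\begin{equation}\label{eq:variation}
\sup_{s,s'\in B}\norm{F_v(s)-F_v(s')}\leq2\sup_{s,s'\in B}\norm{\pi_+(F_v(s)-F_v(s'))}.
\end{equation}
Write $ga_tu(\phi(s))=u(\psi(s))ga_t$ and $w=ga_tv$. Then $F_v(s)-F_v(s')=X_{\psi(s)-\psi(s')}w$. Given $\delta>0$, if $Q'$ is small and $t$ is large, then on $Q'$
\[
D\psi=\lambda(A_0+O(\delta)),\qquad\lambda=e^{nt+r_1-(k+1)\sigma}.
\]
Here $A_0$ is $A(s_0)$ followed by the rotation induced by $z$, and its image is $\R^k$. Let $\rho$ be the side of $B$, and put $\cY=\{(\psi(s)-\psi(s'))/(\lambda\rho):s,s'\in B\}$. This set is bounded and lies within $C\delta$ of $\R^k$. It contains vectors $\bfy_1,\dots,\bfy_k$ within $C\delta$ of $c\bfe_1,\dots,c\bfe_k$.

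Let $M=\sup_{\bfy\in\cY}\norm{X_\bfy w}$. Each $\bfy\in\cY$ differs from a linear combination of the $\bfy_j$ by a vector $\bfy'$ of norm at most $C\delta$. Contractions anticommute with each other and with multiplication by $e_0$, so
\[
\iota_{\bfy_1}\cdots\iota_{\bfy_k}X_\bfy w=\pm\iota_{\bfy'}\iota_{\bfy_2}\cdots\iota_{\bfy_k}X_{\bfy_1}w.
\]
Hence $\norm{\iota_{\bfe_1}\cdots\iota_{\bfe_k}X_\bfy w}\leq C\delta M$. Now $X_\bfy w$ is divisible by $e_0$. So it has no component of negative weight for $H$, and its component of weight zero consists of the terms divisible by $e_0\wedge\dots\wedge e_k$. That component has norm $\norm{\iota_{\bfe_1}\cdots\iota_{\bfe_k}X_\bfy w}$, which is at most $M/2$ for small $\delta$. This proves \eqref{eq:variation}.

\subsubsection*{An upper bound}
Assume $2Re^{-\sigma}<1$. For $v\in\Gamma_x\setminus V^{L_0}$, consider the maximal dyadic subcubes $B$ of $Q'$ that meet $E_v$ and on which $\norm{\pi_+F_v}\leq1$. They cover $E_v$ and have disjoint interiors. By \eqref{eq:variation}, $\norm{F_v}\leq2R+4$ on each of them. By Lemma~\ref{lem:bounded}, none of them is $Q'$ when $t$ is large. So $\norm{\pi_+F_v}$ exceeds $1$ somewhere on the parent of $B$, and goodness gives
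\[
\abs{E_v\cap B}\leq Ce^{-\alpha\sigma}\abs B.
\]
By (N2), $y(s)\in K'$ on at least half of each $B$. When $y(s)\in K'$, the number of $v\in\Gamma_x$ with $\norm{F_v(s)}\leq2R+4$ is bounded in terms of $K'$ and $R$. Hence $\sum_v\sum_B\abs B\leq C\abs{Q'}$, and
\[
\abs[\Big]{\bigcup_vE_v}\leq Ce^{-\alpha\sigma}\abs{Q'}.
\]
For large $\sigma$ this contradicts \eqref{eq:lower}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lattices}}
Let $s$ and $y\in L_0x$ satisfy the conclusion of Proposition~\ref{prop:avoid}, with $T_s\neq0$. Let $\mathbf F$ be the smallest algebraic group that contains $u(T_s)$ and is defined over $\mathbb Q$ for the rational structure given by $y$. It is connected, has no nontrivial characters, and lies in $\mathbf L_0$. The closure of $u(T_s)y$ is $\mathbf F(\R)^0y$, by \cite{Ra2} and \cite[Proposition~3.2]{Sh91}.

The spaces of vectors fixed by $\mathbf F$ and by $\mathbf L_0$ are both spanned by vectors of $\Gamma_y$. They coincide by Proposition~\ref{prop:avoid}. So $\mathbf F=\mathbf L_0$ by Lemma~\ref{lem:transvection}, and $u(T_s)y$ is dense in $L_0x$. By Ratner's measure classification \cite{Ra1}, almost every ergodic component of $\mu_s$ is then the invariant measure on $L_0x$. This holds for almost every $s$ and for every subsequential limit, which proves the theorem. \qed

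\subsection{Proof of Theorem~\ref{thm:dirichlet}}
We use Dani's correspondence as in \cite{KW} and \cite{Sh10}. Pass to a subsequence of $\cN$ and permute the coordinates, so that $N_1\geq\dots\geq N_n$, $N_i\to\infty$ for $i\leq n_0$, and $N_i$ is constant for $i>n_0$. Put $P_i=\prod_{n_0<j<i}N_j$ and
\[
a_N=\diag(N_1\cdots N_n,N_1\inv,\dots,N_n\inv)=b\,a_t,\qquad b=\diag(P_{n+1},1,\dots,1,N_{n_0+1}\inv,\dots,N_n\inv).
\]
Here $a_t$ has weights $r_i=\log N_i$ for $i\leq n_0$, and $r_i=0$ otherwise. Fix $\mu<1$. If \eqref{eq:D1} is solvable, then the lattice $a_Nu(\xi)\Z^{n+1}$ has a nonzero point in
\[
B_1=[-\mu,\mu]\times[-1,1]^{n_0}\times\prod_{i>n_0}[-1+N_i\inv,\,1-N_i\inv].
\]
If \eqref{eq:D2} is solvable, then its dual has a nonzero point in $B_2=[-1,1]\times[-\mu,\mu]^n$. Let $\cO$ be the open set of lattices for which neither of these events occurs.

We show that $\cO$ meets $G_{n_0}b\Z^{n+1}$. This orbit contains the lattice $\Delta$ with basis $P_{n+1}e_0$, $e_1,\dots,e_{n_0}$, and $f_i=P_ie_0+e_i/N_i$ for $i>n_0$. If $n_0=n$, then $\Delta=\Z^{n+1}$. Otherwise $\Delta$ contains the vectors
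\begin{gather*}
f_{n_0+1}=e_0+e_{n_0+1}/N_{n_0+1},\qquad e_1,\dots,e_{n_0},\\
N_if_i-f_{i+1}=e_i-e_{i+1}/N_{i+1}\quad(n_0<i<n),\qquad N_nf_n-P_{n+1}e_0=e_n.
\end{gather*}
They are the columns of a triangular unipotent matrix, so they form a basis of $\Delta$. Hence neither $\Delta$ nor its dual has a nonzero point in $(-1,1)^{n+1}$. Choose $\lambda>1$ with $\lambda^{-n_0}>\mu$. Then
\[
\diag(\lambda^{-n_0},\underbrace{\lambda,\dots,\lambda}_{n_0},1,\dots,1)\,\Delta\in\cO\cap G_{n_0}b\Z^{n+1}.
\]

Suppose that, for all $s$ in a set of positive measure, one of the two systems is solvable for all $N\in\cN$ outside a fixed finite set. Let $\nu$ be an absolutely continuous probability measure carried by that set. Then the images of $\nu$ under $s\mapsto a_Nu(\phi(s))\Z^{n+1}$ eventually give $\cO$ measure zero. By Theorem~\ref{thm:lattices}, they converge to a measure whose support contains $bG_{n_0}\Z^{n+1}=G_{n_0}b\Z^{n+1}$. This is a contradiction. A countable union over the finite sets and over rational $\mu$ completes the proof. \qed

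\end{document}
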